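\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\ks}{\mathsf{KS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\p}{\partial}
\newcommand{\bt}{\bm{t}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bth}{\bm{\theta}}

\begin{document}
\title{Unfolding of orbifold LG B-models: involutions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the variation of semi-infinite Hodge structures on the whole miniversal unfolding of a $\mathbb Z_2$-orbifold Landau--Ginzburg B-model. The volume-preserving linear involution and the number of variables are arbitrary, and the superpotential is any invariant polynomial whose only critical point is the origin. We give a closed formula for the periods, to all orders in the twisted sector, and explicit equations for the deformed Hochschild cohomology ring. When the fixed locus has codimension at least four there is no crepant resolution. Its place is taken by an ordinary Landau--Ginzburg model on the hypersurface $b^2=\det m$, as suggested by Hori's duality.
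\end{abstract}
\maketitle

\section{Introduction}

Let a finite group $G$ act on a polynomial algebra $A$, and let $W\in A$ be invariant. The B-model of the triple $(A,W,G)$ is built from the crossed product $A_W[G]$, viewed as a curved algebra with curvature $W$. In the Calabi--Yau case its moduli space $\cM$ carries a variation of semi-infinite Hodge structures (VSHS) in the sense of Barannikov \cite{B01}, which replaces Saito's theory of the unfolding of a singularity \cite{S83}. Some directions in $\cM$ deform $W$, and along them the VSHS consists of classical Brieskorn lattices. The other directions come from the twisted sectors. They deform the algebra itself, and the main problem is to compute the VSHS along them.

He, Li and Li \cite{HLL19} solved this problem for $W=x_1^{2l}+x_2^2$ and $G=\mathbb Z_2$. They found the unfolding of the $D_{l+1}$ singularity, and explained it as a deformed version of the McKay correspondence of \cite{Q09}. Tu \cite{T2} constructed the VSHS in every dimension, together with a canonical primitive form for invertible $W$. Shklyarov \cite{Sh20} computed the cup product at the origin of $\cM$; see also \cite{BTW}. More recently, He and Li \cite{HL26} determined the theory for $x_1^p+x_2^q$ with every diagonal Calabi--Yau group, by four-point computations and WDVV reconstruction.

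In two variables the twisted sectors deform an associative product, and a crepant resolution is available. Both features are lost for the involution $-1$ of $\C^n$ with $n\geqslant4$ even. Its twisted class is an $n$-ary $A_\infty$ operation. The quotient is terminal and $\mathbb Q$-factorial, so it has no crepant resolution. We show that the unfolding can nevertheless be computed in closed form.

Let $A=\C[y_1,\dots,y_k,x_1,\dots,x_n]$, with $k\geqslant 0$ and $n\geqslant2$ even. Let $G=\{e,\sigma\}$ act by $\sigma(y,x)=(y,-x)$. Every volume-preserving linear involution has this form. Let $W\in A^G$ have the origin as its only critical point, and put $W_+=W(y,0)$. An invariant polynomial is a polynomial in $y$ and the symmetric matrix $s=xx^T$. Now regard $s$ as an arbitrary symmetric matrix, and choose
\begin{equation}\label{eq:F}
F(y,s)=F_0(y,s)+\sum_a\tau_a\phi_a(y,s),\qquad t(y)=\sum_ct_c\chi_c(y).
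\end{equation}
Here $F_0(y,xx^T)=W$, the $\phi_a(y,xx^T)$ represent a basis of $\jac(W)^G$, and the $\chi_c$ represent a basis of $\jac(W_+)$. Let $\p_s$ be the symmetric matrix with entries $\frac{1+\delta_{ij}}2\frac{\p}{\p s_{ij}}$, and set
\[
D=\det(u\p_s),\qquad P_j(y,s)=e^{-F/u}D^je^{F/u}.
\]
The following series has coefficients in the Brieskorn lattices of $F(y,xx^T)$ and $F(y,0)$, with $u$ inverted:
\begin{equation}\label{eq:I}
I=\sum_{j\geqslant0}\frac{\big[t^{2j}P_j(y,xx^T)\,dy\,dx\big]}{(2j)!\,u^{2j}}
+\sum_{j\geqslant0}\frac{\big[t^{2j+1}P_j(y,0)\,dy\big]}{(2j+1)!\,u^{2j+1}}.
\end{equation}
We prove the following (see Theorems \ref{thm:period} and \ref{thm:ring}).

\begin{mthm}
The parameters $(\btau,\bt)$ are coordinates on the moduli space $\cM$ of $A_W[G]$, in which the following hold.
\begin{enumerate}
\item The VSHS, with its Getzler--Gauss--Manin connection, is the $\C[[\btau,\bt,u]]$-module spanned by the derivatives $u\p_{\tau_a}I$ and $u\p_{t_c}I$.
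\item The Hochschild cohomology ring of the universal deformation is generated by $y$, two symmetric $n\times n$ matrices $s,m$ and an element $b$, subject to the relations
\begin{equation}\label{eq:rel}
\begin{gathered}
m=\p_sF,\qquad \p_yF+b\,\p_yt=0,\qquad b^2=\det m,\\
ms=\tfrac12tb\cdot\mathbf 1,\qquad bs=\tfrac12t\adj m,\qquad
\det s_{J,J'}=\tfrac14t^2(-1)^{\Sigma J+\Sigma J'}\det m_{J^c,J'^c}.
\end{gathered}
\end{equation}
Here $J,J'$ run over the two-element subsets of $\{1,\dots,n\}$, and $\Sigma J$ is the sum of the elements of $J$.
\end{enumerate}
\end{mthm}

This can be read as a McKay correspondence without a resolution. For $b\neq0$, the equations \eqref{eq:rel} define the critical locus of the ordinary Landau--Ginzburg model
\begin{equation}\label{eq:dual}
F(y,s)-\tr(ms)+t(y)\,b\qquad\text{on}\qquad\{(y,s,m,b)\mid b^2=\det m\}.
\end{equation}
The series $I$ is modelled on its oscillatory integral with the volume form $dy\,ds\,dm/b$. Thus the $A_\infty$ deformation becomes a deformation of the superpotential. The model \eqref{eq:dual} is suggested by Hori's duality between orthogonal gauge theories \cite{H13}, which exchanges the twist field of an $O(1)$ theory with a baryon. The same double cover appears as the centre of the even Clifford algebra of a family of quadrics \cite{K08}. Neither fact is used in our proof. To our knowledge the formula \eqref{eq:I} and the presentation \eqref{eq:rel} are new.

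The proof does not solve the Maurer--Cartan equation. Over the generic point of the untwisted locus the VSHS splits into lines, as in Givental's description of semisimple theories \cite{Gi01}. Pairs of these lines have the same critical value, a situation studied in \cite{CDG}. We determine them using the symmetry $\sigma\mapsto-\sigma$ of $A_W[G]$. This gives a criterion for a series to generate the VSHS. We verify it for $I$ by Gaussian integration and an identity of Cayley type.

Our formula relies on the invariants of $G$ being generated in degree at most two. We do not obtain a formula for larger groups, and we do not prove the deformed McKay correspondence for arbitrary crepant resolutions raised in \cite{HLL19}.

\section{Preliminary}

We use normalized Hochschild (co)chains of compact type, as in \cite{HLL19}. Cochains form a direct sum over the tensor length, and chains form a direct product. We write $\mu=(\mu_0,\mu_1,\dots)$ for curved $A_\infty$ operations, so that $A_W[G]$ has $\mu_0=-W$. Let $\iota$ be the automorphism of $A_W[G]$ that fixes $A$ and sends $\sigma$ to $-\sigma$. Its eigenspaces for $+1$ and $-1$ are the untwisted and the twisted sector. Put $\Omega=dy\,dx$.

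Since $\p_xW$ vanishes on $\{x=0\}$, the only critical point of $W_+$ is the origin. If $k=0$, then $\jac(W_+)=\C$. We need the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item The cohomology $\hh^\bullet_c(A_W[G])=\jac(W)^G\oplus\jac(W_+)$ is even. The homology $\hh_\bullet^c(A_W[G])=\jac(W)^G\Omega\oplus\jac(W_+)dy$ has the parity of $k$.
\item Under the cap product, the homology is a free module over the cohomology with generator $[\Omega]$. The cohomology is a Frobenius algebra whose trace is $\iota$-invariant.
\end{enumerate}
\end{thm}

Part (1) is in \cite{Sh20}. For part (2), the cup and cap products agree with those of the category of $G$-equivariant matrix factorizations \cite{PP12,Sh20}. This category is smooth and proper, it is Calabi--Yau with respect to $\Omega$, and its Mukai pairing respects the sectors; see \cite{PV12} and \cite[\S\S2--3]{T2}.

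Let $\mu$ be a formal deformation of $A_W[G]$ with parameters $\bm z$. We put
\[
\cH=H\big(C^c_\bullet(A[G])[[\bm z,u]],\ \p_\mu+uB\big).
\]
By Theorem \ref{thm:known}(1) there is no room for differentials. Hence $\cH$ is free over $\C[[\bm z,u]]$ of rank
\[
r=\dim\jac(W)^G+\dim\jac(W_+),
\]
and its formation commutes with base change. Getzler's operators \cite{G93}, recalled in \cite[\S3]{HLL19},
\[
\nabla_v=v-u^{-1}\bm b\{v(\mu)\}-\bm B\{v(\mu)\},
\]
define a flat connection on $\cH[u^{-1}]$, and $u\nabla_v$ preserves $\cH$. We write $C_v$ for the operator induced by $u\nabla_v$ on $\cH/u\cH$. Up to sign, it is the cap product with the Kodaira--Spencer class $\ks(v)$.

The flat connection extends to the variable $u$, with $u^2\nabla_u$ preserving $\cH$. The operator $\nabla_u$ comes from Getzler's connection for the rescaled family $\lambda^{2-j}\mu_j$, together with the grading by tensor length \cite{Sh14,E18,CLT,T2}.

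Now let $R_0=\C[[\btau]]$, $f=F(y,xx^T)$ and $f_+=F(y,0)$. The Brieskorn lattices of the two sectors are
\[
\cH^e=H\big(\Omega^\bullet_A[[\btau,u]],\,ud+df\wedge\big)^G,\qquad
\cH^\sigma=H\big(\Omega^\bullet_{\C[y]}[[\btau,u]],\,ud+df_+\wedge\big).
\]
Both are concentrated in the top form degree $N$, which is $k+n$ and $k$ respectively. With $g=f$ or $f_+$, they carry the connection
\begin{equation}\label{eq:GM}
\nabla_{\p_{\tau_a}}=\p_{\tau_a}+\frac{\p_{\tau_a}g}{u},\qquad
\nabla_u=\p_u-\frac g{u^2}-\frac N{2u}.
\end{equation}

\begin{lem}\label{lem:HKR}
For the family $A_f[G]$ over $R_0$, the module $\cH$ is isomorphic to $\cH_0:=\cH^e\oplus\cH^\sigma$, compatibly with the connections.
\end{lem}

\begin{proof}
This is the usual comparison (see \cite{Sh14,T1} for the trivial group). Pass to chains of $A$ with coefficients in $A[G]$ as in \cite[Lemma 3.3]{HLL19}; the formulas there do not involve the number of variables. The map
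\[
\varepsilon\colon a_0h[a_1|\cdots|a_p]\longmapsto\tfrac1{p!}\,a_0\,da_1\cdots da_p\big|_{\mathrm{Fix}(h)},\qquad h\in G,
\]
is a surjective quasi-isomorphism to the two twisted de Rham complexes. It sends tensor length to form degree.

For an invariant function $\phi$, the map $\varepsilon$ turns $\bm b\{\phi\}$ into multiplication by $\phi$. On each tensor length it turns $\bm B\{\phi\}$ into a multiple of $d\phi\wedge d$. Every class has a representative whose image consists of top forms, and $d\phi\wedge d$ kills these. This gives \eqref{eq:GM}.
\end{proof}

We remain free to multiply the identification of the summand $\cH^\sigma$ by a nonzero constant. This constant is fixed, up to sign, in Proposition \ref{prop:lines}.

\section{Deformation Theory}

\begin{prop}\label{prop:moduli}
There is a miniversal deformation $\mu(\btau,\bth)$ over $\cM=\mathrm{Spf}\,\C[[\btau,\bth]]$ such that
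\begin{enumerate}
\item its restriction to $\cM_0=\{\bth=0\}$ is $A_f[G]$;
\item $\iota\mu(\btau,\bth)=\mu(\btau,-\bth)$.
\end{enumerate}
For any lift of $[\Omega]$ to $\cH$, the map $v\mapsto C_v[\Omega]$ is an isomorphism from the tangent module of $\cM$ to $\cH/u\cH$. The operators $C_v$ form a commutative algebra $T$, which is the Hochschild cohomology ring of the deformation.
\end{prop}

\begin{proof}
Start with $A_f[G]$, and add to first order a basis of twisted cocycles with coefficients $\theta_c$. The odd cohomology vanishes, so the Maurer--Cartan equation can be solved order by order. It already holds at $\bth=0$, so the corrections can be chosen in the ideal $(\bth)$. Averaging them gives (2).

By parity, the deformed cohomology is free over $\C[[\btau,\bth]]$. The remaining assertions follow from Theorem \ref{thm:known}(2) and Nakayama's lemma.
\end{proof}

We compare $\cH$ with $\cH_0$ by parallel transport. Let $\bt$ be further variables. Consider maps
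\[
\varphi\colon\mathrm{Spf}\,\C[[\btau,\bt]]\to\cM,\qquad
\varphi=(\btau,0)+\bm\xi,\qquad \xi_i\in(\bt).
\]
We call these maps \emph{admissible}. Define
\begin{equation}\label{eq:transport}
\mathsf T_\varphi(h)=\sum_{\bm j}\frac{\bm\xi^{\bm j}}{\bm j!}\,(\nabla^{\bm j}h)\big|_{\bth=0}\ \in\ \cH_0((u))[[\bt]],\qquad h\in\cH,
\end{equation}
where $\bm j$ is a multi-index for the coordinates $(\btau,\bth)$.

Let $\cH_\varphi$ be the $\C[[\btau,\bt,u]]$-span of the image. On $\cH_0((u))[[\bt]]$, let $\p_{t_c}$ be the ordinary derivative, and from now on let $\p_{\tau_a}$ act by \eqref{eq:GM}. Taylor's formula and flatness show that $\mathsf T_\varphi$ is a horizontal isomorphism $\varphi^*\cH\cong\cH_\varphi$.

Our aim is to recognize the series that lie in some $\cH_\varphi$. We do this at the generic point of $\cM_0$.

Let $K$ be an algebraic closure of the fraction field $K_0$ of $R_0$. The derivations $\p_{\tau_a}$ extend uniquely to $K$, and their common constants are $\C$. The algebra $\jac(f)=A[[\btau]]/(\p f)$ is finite and free over $R_0$. By a \emph{critical point} we mean a $K$-point of this algebra. We denote critical points with $x\neq0$ by $p$ and call them free. We denote those with $x=0$ by $q$ and call them fixed. The fixed ones are exactly the critical points of $f_+$.

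\begin{lem}\label{lem:morse}
All critical points of $f$ and $f_+$ are nondegenerate. The group $\mathrm{Gal}(K/K_0)$ permutes the fixed critical points transitively.
\end{lem}

\begin{proof}
The first assertion is a formal version of the existence of invariant Morse approximations \cite{W80}. By Nakayama's lemma and averaging, every $g\in A^G$ can be written as
\begin{equation}\label{eq:versal}
g=v(f)+\xi(f),
\end{equation}
where $v$ is an $R_0$-combination of the $\p_{\tau_a}$ and $\xi$ is an invariant vector field.

Let $z$ be a critical point with Hessian $H$. Applying $v$ to $df(z)=0$ gives $d(vf)(z)=-Hv(z)$. Therefore
\begin{equation}\label{eq:hess}
dg(z)=H\big(\xi(z)-v(z)\big).
\end{equation}
If $z$ is free, the differentials of invariants span the cotangent space at $z$, so $H$ is invertible. If $z$ is fixed, then $H$ is block diagonal, with blocks $H_+$ in $y$ and $H_-$ in $x$. The choice $g=y_i$ shows that $H_+$ is invertible.

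Still with $z$ fixed, take $g=x_ix_j$. Then \eqref{eq:hess} gives $\xi(z)=v(z)$. Taking Hessians in $x$ in \eqref{eq:versal}, we obtain
\[
\mathrm{Hess}_x\,g=v(H_-)+L^TH_-+H_-L,
\]
where $L$ is the $x$-block of the derivative of $\xi$ at $z$. Suppose $H_-w=0$. Applying $v$ to this equation shows that $w^Tv(H_-)w=0$. Hence $w_iw_j=0$ for all $i,j$, and $w=0$.

Finally, differentiate \eqref{eq:versal} for $g=y_i$ at the closed point. This shows that the functions $\p_{y_i}f_+$ have independent linear parts in $(y,\btau)$. So $\jac(f_+)$ is a regular local ring. In particular it is a domain, and $\jac(f_+)\otimes K_0$ is a field. This proves transitivity.
\end{proof}

Let $\cH_K$ be the extension of $\cH$ to $K[[\bth,u]]$.

\begin{lem}\label{lem:split}
The algebra $T\otimes K[[\bth]]$ is a product of $r$ copies of $K[[\bth]]$. It has one factor for each free orbit $\{p,\sigma p\}$, and two factors, exchanged by $\iota$, for each fixed point $q$. The corresponding decomposition of $\cH_K/u\cH_K$ lifts uniquely to a decomposition
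\[
\cH_K=\bigoplus_\alpha K[[\bth,u]]\,\epsilon_\alpha
\]
that is preserved by all $u\nabla_v$ and by $u^2\nabla_u$.
\end{lem}

\begin{proof}
Over $\cM_0$, the $\iota$-invariant part of $T$ is $\jac(f)^G$. The anti-invariant part is isomorphic to $\jac(f_+)$ as a module over it. By Lemma \ref{lem:morse}, $T|_{\cM_0}\otimes K$ therefore has a block $K$ for each free orbit. For each $q$ it has a block $K\oplus K\nu$ with $\iota\nu=-\nu$.

Lift the trace of Theorem \ref{thm:known}(2) to an $\iota$-invariant functional on $T|_{\cM_0}$. The associated bilinear form is perfect by Nakayama's lemma. The functional kills $\nu$, so $\nu^2\neq0$. The block at $q$ thus has two primitive idempotents, and $\iota$ exchanges them. All the idempotents lift to $K[[\bth]]$.

The lifting in $u$ is the standard formal diagonalization. We first note:
\begin{quote}
$(*)$ A map commuting with $u\nabla_v$, between two rank-one modules whose operators $C_v$ differ by a unit, is zero.
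\end{quote}
This follows by looking at the lowest power of $u$ in the map.

Choose a constant vector field $v$ such that the eigenvalues of $C_v$ are distinct modulo $\bth$. A change of basis $1+u^jX$ changes the $u^j$-coefficient of $u\nabla_v$ by $[C_v,X]$, and does not change the lower coefficients. So $u\nabla_v$ can be diagonalized order by order. By flatness, the off-diagonal entries of the other operators commute with $u\nabla_v$, and they vanish by $(*)$. Uniqueness also follows from $(*)$.
\end{proof}

Formal Gaussian integration (Appendix \ref{app}) gives $K[[u]]$-valued functionals on $\cH_0$. For a critical point $z$ of $f$ and a fixed point $q$, put
\[
\lambda_z(\omega)=e^{-f(z)/u}\int_ze^{f/u}\omega\quad(\omega\in\cH^e),\qquad
\lambda^\sigma_q(\omega)=e^{-f(q)/u}\int_qe^{f_+/u}\omega\quad(\omega\in\cH^\sigma).
\]
We extend each of them by zero to the other summand.

Modulo $u$ these functionals are nonzero multiples of evaluations. So, taking one $z$ in each orbit, they form a basis of the dual of $\cH_K|_{\bth=0}$. By \eqref{eq:GM} and rule (G2),
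\begin{equation}\label{eq:horizontal}
\lambda_z(u\nabla_v\omega)=\big(uv+v(f(z))\big)\lambda_z(\omega),\qquad
\lambda_z(u^2\nabla_u\omega)=\big(u^2\p_u-f(z)\big)\lambda_z(\omega)
\end{equation}
for $v$ tangent to $\cM_0$. The same equations hold for $\lambda^\sigma_q$.

\begin{prop}\label{prop:lines}
Multiply the identification of $\cH^\sigma$ by a suitable nonzero constant. Then, up to units of $K[[u]]$, the basis dual to $\epsilon_\alpha|_{\bth=0}$ consists of the functionals
\begin{equation}\label{eq:ell}
\ell_p=\lambda_p,\qquad \ell_q^\pm=2^{n/2}\lambda_q\pm\lambda_q^\sigma.
\end{equation}
\end{prop}

\begin{proof}
Each dual basis vector spans a horizontal line. The operators $C_{\p_{\tau_a}}$ act on this line by the values of the $\phi_a$ at the corresponding orbit, and these values separate the orbits. By $(*)$, the vector involves only the functionals of that orbit. This settles the free orbits.

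The two lines at $q$ are exchanged by $\iota$, and together they span $K[[u]]\lambda_q\oplus K[[u]]\lambda^\sigma_q$. So they are generated by $2^{n/2}\lambda_q\pm\kappa_q\lambda_q^\sigma$ for some unit $\kappa_q\in K[[u]]$. The functionals $\lambda_q$ and $\lambda_q^\sigma$ satisfy the same equations \eqref{eq:horizontal}. Horizontality therefore means $\p_{\tau_a}\kappa_q=\p_u\kappa_q=0$, that is, $\kappa_q\in\C^\times$.

The Galois group commutes with the connection, so it permutes the lines. It permutes the $\lambda_q$, and likewise the $\lambda_q^\sigma$, up to sign. By Lemma \ref{lem:morse}, $\kappa_q^2$ does not depend on $q$. Rescaling $\cH^\sigma$ makes it equal to $1$.
\end{proof}

We keep this normalization from now on, and write $\ell_\alpha$ for the functionals \eqref{eq:ell}.

\begin{prop}\label{prop:criterion}
Let $I\in\cH_0((u))[[\bt]]$ satisfy $I\equiv[\Omega]$ modulo $(\bt)$. Suppose that for every $\alpha$,
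\begin{equation}\label{eq:wkb}
\ell_\alpha(I)\in e^{c_\alpha/u}K[[\bt,u]]\qquad\text{for some }c_\alpha\in(\bt)K[[\bt]].
\end{equation}
Then there is a unique admissible $\varphi$ with $I\in\cH_\varphi$. After extension of coefficients to $K$, the module $\cH_\varphi$ is $\bigoplus_\alpha K[[\bt,u]]\,e^{c_\alpha/u}\epsilon_\alpha|_{\bth=0}$.
\end{prop}

\begin{proof}
First allow $\bm\xi$ in \eqref{eq:transport} to have coefficients in $K$. Write $u\nabla\epsilon_\alpha=\omega_\alpha\epsilon_\alpha$. Each $\omega_\alpha$ is a closed one-form that is regular in $u$. Then
\[
\mathsf T_\varphi(\epsilon_\alpha)=\exp\Big(\frac1u\int_\varphi\omega_\alpha\Big)\epsilon_\alpha|_{\bth=0},
\]
where the integral is the Taylor series in $\bm\xi$ without constant term. This is $e^{c_\alpha(\varphi)/u}\epsilon_\alpha|_{\bth=0}$ times a unit of $K[[\bt,u]]$, where $c_\alpha(\varphi)=\int_\varphi\omega_\alpha|_{u=0}$.

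The linear part of $\bm\xi\mapsto(c_\alpha(\varphi))_\alpha$ is the matrix of eigenvalues of the operators $C_v$ for the coordinate vector fields $v$. It is invertible by Lemma \ref{lem:split}. So there is a map $\varphi^K$, with coefficients in $K$, such that $c_\alpha(\varphi^K)=c_\alpha$. By \eqref{eq:wkb} we have $I\in\cH_{\varphi^K}$.

It remains to prove uniqueness, and to show that $\varphi^K$ has coefficients in $R_0$. Suppose that $I\in\cH_\varphi+(\bt)^j$ for some $\varphi$ and some $j\geqslant1$. For $j=1$ this always holds. The error defines a class
\[
d_j(\varphi)\in(\bt)^j/(\bt)^{j+1}\otimes\cH_0((u))/\cH_0,
\]
which vanishes exactly when $I\in\cH_\varphi+(\bt)^{j+1}$. For $\eta$ with entries in $(\bt)^j$, formula \eqref{eq:transport} gives
\[
d_j(\varphi+\eta)=d_j(\varphi)-u^{-1}C_\eta[\Omega].
\]
The map $\eta\mapsto C_\eta[\Omega]$ is bijective. So the correction $\eta$ is unique modulo $(\bt)^{j+1}$, and it exists if and only if $d_j(\varphi)$ has at most a simple pole. This holds over $R_0$ and over $K$.

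Suppose $\varphi$ has been constructed over $R_0$ modulo $(\bt)^j$. By uniqueness over $K$, it agrees with $\varphi^K$ to that order. Hence $d_j(\varphi)$ has at most a simple pole over $K$. Since $\cH_0$ is free over $R_0[[u]]$, the same is true over $R_0$. The induction therefore continues.
\end{proof}

\section{The Periods and the Deformed Ring}

We apply Proposition \ref{prop:criterion} to the series \eqref{eq:I}. The free critical points require one identity. Write
\[
s=\begin{pmatrix}s_{11}&s'^T\\ s'&s''\end{pmatrix},\qquad x=\begin{pmatrix}x_1\\x'\end{pmatrix},\qquad D'=\det(u\p_{s''}).
\]
For a function $\Phi$ of $(y,s)$, let $\Phi|$ denote its restriction to $s=xx^T$.

\begin{lem}\label{lem:cayley}
Let $\Phi$ be a polynomial multiple of $e^{F/u}$. Modulo total derivatives $u\p_{x_i}(\cdots)$ with poles allowed along $x_1=0$,
\[
(D^j\Phi)|\equiv(2j-1)!!\,\Big(\frac u{2x_1^2}\Big)^j(D'^j\Phi)|.
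\]
\end{lem}

\begin{proof}
The entries of $M=u\p_s$ commute with one another, and $u\p_{x_i}(\Phi|)=2\sum_lx_l(M_{il}\Phi)|$. Let $w$ be the first column of $\adj M$. Then $w_1=D'$ and $\sum_iM_{il}w_i=\delta_{l1}D$. For $h\geqslant0$ it follows that
\[
\sum_iu\p_{x_i}\big(x_1^{-2h-1}(w_i\Phi)|\big)=2x_1^{-2h}(D\Phi)|-(2h+1)u\,x_1^{-2h-2}(D'\Phi)|.
\]
Apply this with $D^{j-h-1}D'^h\Phi$ in place of $\Phi$, for $h=0,\dots,j-1$.
\end{proof}

\begin{thm}\label{thm:period}
Let $I$ be the series \eqref{eq:I}, and let $\cL\subset\cH_0((u))[[\bt]]$ be the $\C[[\btau,\bt,u]]$-span of the series $u\p_{\tau_a}I$ and $u\p_{t_c}I$. There is a unique admissible $\varphi$ with $I\in\cH_\varphi$. It is an isomorphism onto $\cM$, and $\cH_\varphi=\cL$. In particular $\cL$ is free of rank $r$, it contains $I$, and parallel transport gives a horizontal isomorphism $\varphi^*\cH\cong\cL$.
\end{thm}

\begin{proof}
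We check \eqref{eq:wkb}, using the rules of Appendix \ref{app}.

\smallskip\noindent\textbf{Case 1: a fixed point $q$.}
The matrix $m_0=\p_sF(q,0)$ is half the Hessian $H_-$, so it is invertible by Lemma \ref{lem:morse}. Let $b$ be a branch of $\sqrt{\det m}$ at $m_0$. By (G5),
\[
\int_qt^{2j}(D^je^{F/u})|\,dy\,dx=\int t^{2j}(\det m)^j\,e^{(F-\tr(ms)+x^Tmx)/u}\,dy\,dx\,ds\,dm.
\]
The integral on the right is taken at $(y,x,s,m)=(q,0,0,m_0)$. By (G3) we may integrate over $x$ first. This produces the factor $\det(2m)^{-1/2}=2^{-n/2}b^{-1}$. Summing over $j$ gives
\[
2^{n/2}\lambda_q(I)=e^{-f(q)/u}\int\cosh(tb/u)\,e^{(F-\tr(ms))/u}\,\frac{dy\,ds\,dm}b.
\]
For the twisted summand we use (G5) at $s=0$, together with $t^{2j+1}(\det m)^j=(tb)^{2j+1}/b$. This gives the same formula for $\lambda^\sigma_q(I)$, with $\sinh$ in place of $\cosh$. Hence
\begin{equation}\label{eq:phasefixed}
\ell^\pm_q(I)=e^{-f(q)/u}\int e^{\Psi_q^\pm/u}\,\frac{dy\,ds\,dm}b,\qquad\Psi_q^\pm=F-\tr(ms)\pm tb.
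\end{equation}
A different choice of square roots only changes signs and exchanges the two functionals.

\smallskip\noindent\textbf{Case 2: a free point $p$.}
After permuting the $x_i$ we may assume $x_1(p)\neq0$. The functional $\lambda_p$ kills the total derivatives of Lemma \ref{lem:cayley}. The factor $t$ does not depend on $x$, and $(2j-1)!!/(2j)!=1/(2^jj!)$. Therefore
\[
\ell_p(I)=e^{-f(p)/u}\int_p\sum_{j\geqslant0}\frac1{j!}\Big(\frac{t^2}{4ux_1^2}\Big)^j(D'^je^{F/u})|\ dy\,dx.
\]
Now apply (G5) in the variable $s''$, with a dual symmetric matrix $m'$. Keep $s_{11}=x_1^2$ and $s'=x_1x'$. We obtain
\begin{equation}\label{eq:phasefree}
\begin{gathered}
\ell_p(I)=e^{-f(p)/u}\int e^{\Psi_p/u}\,dy\,dx\,ds''\,dm',\qquad \Psi_p=F-\Gamma,\\
\Gamma=\tr\Big(m'\Big(s''-\frac{s's'^T}{s_{11}}\Big)\Big)-\frac{t^2\det m'}{4s_{11}}.
\end{gathered}
\end{equation}

\smallskip
In both cases the phase $\Psi_\alpha$ has a nondegenerate critical point at $\bt=0$, by Lemma \ref{lem:morse} and (G3). The critical value there is $f(z)$, where $z=q$ or $p$. This critical point extends uniquely to a critical point $Z_\alpha$ over $K[[\bt]]$. Rule (G4) now gives \eqref{eq:wkb}, with
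\begin{equation}\label{eq:critvalue}
c_\alpha=\Psi_\alpha(Z_\alpha)-f(z).
\end{equation}
Proposition \ref{prop:criterion} provides $\varphi$.

The operators $u\p_{\tau_a}$ and $u\p_{t_c}$ preserve $\cH_\varphi$, so $\cL\subset\cH_\varphi$. At $\bt=0$,
\[
u\p_{\tau_a}I=[\phi_a(y,xx^T)\,\Omega],\qquad u\p_{t_c}I=[\chi_c\,dy].
\]
These classes form a basis of $\cH_0$, so $\cL=\cH_\varphi$ by Nakayama's lemma. At the closed point and modulo $u$, they are the elements $C_v[\Omega]$, where $v$ runs over the images under $d\varphi$ of the coordinate vectors. So $d\varphi$ is invertible.
\end{proof}

\begin{rem}
The construction of a primitive form from a splitting of the Hodge filtration uses only the position of the lattice $\cH_\varphi$ inside the flat bundle \cite{B01,LLS,T2}. Theorem \ref{thm:period} therefore computes the Frobenius manifold attached to any good splitting. To each order in $(\btau,\bt)$, the computation is linear algebra in the classical Brieskorn lattices of $W$ and $W_+$. The higher residue pairing is flat, so it is carried along by the same isomorphism.
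\end{rem}

We now use $\varphi$ to regard $(\btau,\bt)$ as coordinates on $\cM$. Let $\cJ$ be the quotient of $\C[y,s,m,b][[\btau,\bt]]$ by the relations \eqref{eq:rel}.

\begin{thm}\label{thm:ring}
The algebra $\cJ$ is free over $\C[[\btau,\bt]]$, with basis $\{\phi_a,\ \chi_cb\}$. There is an isomorphism of algebras $T\cong\cJ$ such that
\[
C_{\p_{\tau_a}}\mapsto\phi_a(y,s),\qquad C_{\p_{t_c}}\mapsto\chi_c(y)\,b.
\]
In particular, the multiplication on the tangent bundle of $\cM$ is generically semisimple, and it is the completion of an algebraic family.
\end{thm}

\begin{proof}
We first attach to each $Z_\alpha$ a solution of \eqref{eq:rel} over $K[[\bt]]$.

At a fixed point, absorb the sign in \eqref{eq:phasefixed} into $b$. The critical equations are then
\[
m=\p_sF,\qquad \p_yF+b\,\p_yt=0,\qquad s=\tfrac12tb\,m^{-1}.
\]
Since $b^2=\det m$ is invertible, the other relations follow. For the minors one uses Jacobi's formula for the minors of an inverse matrix.

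At a free point, use $(s_{11},s')$ as local coordinates in place of $x$. Put
\[
w=-\frac{s'}{s_{11}},\qquad b=\frac{t\det m'}{2s_{11}},\qquad
m=\p_s\Gamma=\begin{pmatrix}\frac{tb}{2s_{11}}+w^Tm'w&w^Tm'\\ m'w&m'\end{pmatrix}.
\]
The critical equations of \eqref{eq:phasefree} are
\[
m=\p_sF,\qquad \p_yF+b\,\p_yt=0,\qquad s''=\frac{s's'^T}{s_{11}}+\frac{t^2}{4s_{11}}\adj m'.
\]
Block multiplication gives $\det m=b^2$ and $ms=\frac12tb\cdot\mathbf 1$. The last two relations of \eqref{eq:rel} follow as before wherever $b\neq0$. They are polynomial identities in the independent variables $s_{11}^{\pm1},s',m',t$, so they hold everywhere.

Evaluation at these $r$ solutions defines a homomorphism $\mathrm{ev}\colon\cJ\to K[[\bt]]^r$. On the other hand, taking eigenvalues embeds $T$ in $K[[\bt]]^r$. Let $\p$ be one of $\p_{\tau_a},\p_{t_c}$. By Proposition \ref{prop:criterion}, \eqref{eq:horizontal} and \eqref{eq:critvalue}, the eigenvalue of $C_\p$ on the line $\alpha$ is
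\[
\p\big(\Psi_\alpha(Z_\alpha)\big)=(\p\Psi_\alpha)(Z_\alpha).
\]
In both cases this is the value of $\phi_a$, respectively of $\chi_cb$. So $\mathrm{ev}$ sends the elements $\phi_a,\chi_cb$ to a basis of $T$ over $\C[[\btau,\bt]]$.

It remains to show that these elements span $\cJ$. Work modulo $(\btau,\bt)$, and eliminate $m$. Since $b^2=\det m$ and $bs=0$, the algebra is spanned by $\C[y,s]$ and $\C[y]b$.

The $2\times2$ minors of $s$ vanish, so the first part is a quotient of $A^G$. In it, the elements $\p_yW$ and $x_j\p_{x_i}W=2(ms)_{ij}$ vanish. These generate the invariant part of the Jacobian ideal, so the first part is spanned by the $\phi_a$. The second part is a quotient of $\jac(W_+)b$, so it is spanned by the $\chi_cb$.

The algebra $\cJ$ is $(\btau,\bt)$-adically complete, so Nakayama's lemma applies. Thus $\phi_a,\chi_cb$ span $\cJ$. Their images are independent, so $\mathrm{ev}$ is an isomorphism onto $T$.
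\end{proof}

\section{Two Examples}

\noindent\textbf{Two variables.}
Let $k=0$ and $n=2$. For every even $W$, the last relation in \eqref{eq:rel} reads $\det s=t^2/4$. This is the smoothing of the $A_1$ singularity.

For $W=x_1^{2l}+x_2^2$, put $z=s_{11}$ and take $F=g(z)+s_{22}$, where $g=z^l+\sum_{a<l}\tau_az^a$. The relations give $s_{12}=0$ and $s_{22}=tb/2$. What remains is
\[
b^2=g'(z),\qquad 2zb=t.
\]
With $b=iw$ and $t=i\rho$, these equations define the Jacobian algebra of $g(z)+zw^2-\rho w$. This is the unfolding of $D_{l+1}$ found in \cite{HLL19}.

\medskip\noindent\textbf{The Fermat quartic in four variables.}
Let $k=0$, $n=4$ and $W=x_1^4+\dots+x_4^4$, with $F_0=\sum s_{ii}^2$. There is no crepant resolution. We compute $I$ on the line $\btau=0$.

Here $P_j=\prod_ip_j(s_{ii})$, where $p_j(z)=e^{-z^2/u}(u\p_z)^je^{z^2/u}$. These polynomials satisfy
\[
p_{j+1}=2zp_j+2ju\,p_{j-1}.
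\]
In the Brieskorn lattice of $x^4$, with $z=x^2$, the derivative of $xp_{j-1}e^{x^4/u}$ gives $2zp_j\equiv-up_{j-1}$. So $p_{j+1}\equiv(2j-1)u\,p_{j-1}$. In Pochhammer notation,
\[
p_{2l}\equiv(4u)^l(\tfrac14)_l,\qquad p_{2l+1}\equiv2(4u)^l(\tfrac34)_l\,x^2.
\]
At the origin, $p_{2l}(0)=(4u)^l(\tfrac12)_l$ and $p_{2l+1}(0)=0$.

Substituting in \eqref{eq:I}, and writing $1_\sigma$ for the twisted class, we find
\[
I=\omega_0\,[\Omega]+u^{-1}\omega_1\,1_\sigma+u^{-2}\omega_2\,[x_1^2x_2^2x_3^2x_4^2\,\Omega],
\]
where
\begin{align*}
\omega_0&={}_3F_2(\tfrac14,\tfrac14,\tfrac14;\tfrac12,\tfrac34;t^4)=1+\tfrac1{24}t^4+\cdots,\\
\omega_1&=t\;{}_3F_2(\tfrac12,\tfrac12,\tfrac12;\tfrac34,\tfrac54;t^4)=t+\tfrac2{15}t^5+\cdots,\\
\omega_2&=8t^2\;{}_3F_2(\tfrac34,\tfrac34,\tfrac34;\tfrac54,\tfrac32;t^4)=8t^2+\tfrac95t^6+\cdots.
\end{align*}
These are the three solutions of the Picard--Fuchs equation of the Dwork pencil of quartic surfaces. They arise here from a deformation that starts with an $A_\infty$ operation of arity four.

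By Clausen's formula, this equation is the symmetric square of the Gauss equation with parameters $(\frac18,\frac18;\frac34)$. It follows that
\[
\omega_0\,\omega_2=8\,\omega_1^2.
\]
A relation of this form is forced by the higher residue pairing, as for the periods of a K3 surface. That pairing played no part in deriving \eqref{eq:I}, so the identity is an independent check of the formula.

\appendix
\section{Formal Gaussian Integrals}\label{app}

Let $\Psi$ be a formal power series in $N$ variables $z$, with coefficients in $K$ or $K[[\bt]]$. Suppose that it has a nondegenerate critical point $Z$. For a formal amplitude $a$, we write
\[
\int_Za\,e^{\Psi/u}dz=e^{\Psi(Z)/u}\det\big(\Psi''(Z)\big)^{-1/2}\big(a(Z)+O(u)\big)
\]
for the stationary phase series \cite[\S7.7]{Ho}, with the factor $(-2\pi u)^{N/2}$ omitted. The exponential of the critical value at $\bt=0$ is a formal symbol. It cancels in every functional used above. The series depends on the choice of a square root, and identities between such series are understood for compatible choices.

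We use the following standard rules.
\begin{itemize}
\item[(G1)] The integral of $u\p_{z_i}(ae^{\Psi/u})$ is zero.
\item[(G2)] Integration commutes with derivations of the coefficients. It also commutes with $\p_u$ once the factor $u^{N/2}$ is restored.
\item[(G3)] Suppose that $\Psi$ is nondegenerate in a subset of the variables. Then $\Psi$ is nondegenerate if and only if its partial critical value is nondegenerate in the other variables. In that case the integral equals the iterated integral.
\item[(G4)] Let $\Psi=\Psi_0+\Psi_1$, with $\Psi_1\in(\bt)$. Expanding $e^{\Psi_1/u}$ in $\bt$ and integrating term by term with the phase $\Psi_0$ gives the integral with the phase $\Psi$. In particular the result lies in $e^{\Psi(Z)/u}K[[\bt,u]]$ when $a$ is regular in $u$.
\item[(G5)] Let $s,m$ be symmetric matrices and let $Q$ be a polynomial. For a suitable constant normalization of $ds\,dm$, Fourier inversion gives
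\[
\int Q(m)\,a(s)\,e^{(F(s)-\tr(m(s-s_0)))/u}\,ds\,dm=Q(u\p_s)\big(ae^{F/u}\big)\Big|_{s=s_0}.
\]
The integral is taken at the critical point $(s,m)=(s_0,\p_sF(s_0))$, which is always nondegenerate.
\end{itemize}
Each coefficient of a stationary phase series is a universal polynomial in finitely many Taylor coefficients, the inverse Hessian, and $\det(\Psi'')^{-1/2}$. The rules hold for oscillatory integrals with real phase and compactly supported amplitude, where $u$ is imaginary. They are therefore identities between these universal expressions, and they hold over $K$.

\end{document}
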